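\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\eft}{2|1\textrm{-}\mathrm{EFT}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\Ell}{\mathrm{Ell}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\VR}{V_{\mathrm{R}}}
\newcommand{\VNS}{V_{\mathrm{NS}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Lq}{(\!(q)\!)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
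\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Euclidean field theories and topological modular forms]
{Two-dimensional supersymmetric Euclidean field theories and topological modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the homotopy type of a space of unitary, non-extended $2|1$-dimensional Euclidean field theories with finite symmetry group $G$, in each degree divisible by four. Modular invariance is imposed on every spin torus. In each even degree, after inverting $6$, the group of path components agrees with $G$-equivariant TMF of a point up to finite kernel and cokernel, and exactly when $G$ is abelian.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $G$ be a finite group and $n$ an even integer. We write $\eft^n_G$ for the space of bounded unitary $2|1$-dimensional Euclidean field theories of degree $n$ with symmetry $G$ (Definitions~\ref{family} and~\ref{bounded}). Such a theory has an elliptic genus, which lies in a group $\MF^n_G$ of integral equivariant modular forms of weight $-n/2$ (Definition~\ref{mf}). We prove three theorems.

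\begin{theorem}\label{mainTheorem}
Let $n$ be divisible by $4$. The elliptic genus embeds the group $\pi_0\,\eft^n_G$ in $\MF^n_G$, and every path component is equivalent to an explicit restricted product $B^n_G$ of copies of $BO$, $BU$ and $BSp$. If $n$ is divisible by $8$, the image of the elliptic genus is the subgroup of real forms, which is all of $\MF^n_G$ when $G$ is abelian. In particular, for the trivial group,
\[
\eft^0\simeq \bbZ[j]\times BO\Lq .
\]
\end{theorem}

\begin{theorem}\label{tmfTheorem}
For every finite group $G$ and every even $n$ there is a homomorphism
\[
\TMF^n_G(\pt)[\tfrac16]\longrightarrow \bigl(\pi_0\,\eft^n_G\bigr)[\tfrac16]
\]
which preserves the associated modular forms and has finite kernel and cokernel. It is an isomorphism if $G$ is abelian, and also whenever its domain is a free $\bbZ[\frac16,j]$-module.
\end{theorem}

The third theorem shows that, away from $2$, the classification depends neither on boundedness nor on our choice of deformations. Let $\Pi E$ be the theory $E$ with the grading of its Ramond sector reversed.

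\begin{theorem}\label{rigidityTheorem}
A field theory $E$, bounded or not, has vanishing elliptic genus if and only if it is isomorphic to $\Pi E$.

Let $\sim$ be an equivalence relation on isomorphism classes of field theories, or of bounded field theories. Suppose that it is compatible with direct sums, preserves the elliptic genus, and satisfies $E\oplus\Pi E\sim 0$. Then the equivalence classes form a group, and the elliptic genus maps this group to $\MF^n_G$ with kernel killed by $2$ and cokernel killed by $4$.
\end{theorem}

\subsection{Background}
Spaces of $1|1$-Euclidean field theories represent K-theory. Versions of this statement are proved in \cite{ST04}, \cite{HST} and \cite{Cheung}. Our starting point is the version of Ulrickson \cite{Ulrickson}, who defines smooth families of theories by generators and relations, allows states to disappear at infinite energy, and identifies the resulting simplicial set.

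These results are models for a conjecture in dimension $2|1$. Following Segal \cite{Segal}, Stolz and Teichner conjecture that concordance classes of fully local $2|1$-Euclidean field theories give TMF \cite[Conjecture 1.17]{ST11}. Equivariant forms of the conjecture are discussed in \cite{GPPV} and \cite{BEsurvey}.

Three earlier results are close to ours. Stolz and Teichner state, with an outline of proof, that the elliptic genera of non-extended theories of degree zero are exactly the integral modular functions \cite[Theorem 1.15]{ST11}. Cheung \cite{Cheung} shows that theories defined only on circles and annuli represent Tate K-theory; no modularity is imposed there. Berwick-Evans \cite{BEtorsion} maps theories defined on Ramond cylinders and tori over a manifold to a cohomology theory approximating TMF, and explains why he does not expect this map to be bijective on concordance classes. We know of no earlier classification up to deformation in the presence of modular invariance.

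\subsection{Novelty}
Once tori are included, the usual deformations are unavailable. In dimension $1|1$ one cuts the spectrum in two, sends the upper part to infinity and sends the lower part to zero. In dimension $2|1$ this destroys modular invariance on the three even spin structures, where bosons and fermions do not cancel. Indeed, modular invariance forces the energy levels to be real analytic in the circumference (Lemma~\ref{analytic}), so they cannot be altered locally at all.

We deal with this in two ways. Proposition~\ref{keyConstruction} deforms the supercharge while translating the whole spectrum rigidly, and this gives Theorem~\ref{mainTheorem}. The analyticity itself gives Theorem~\ref{rigidityTheorem}. Theorem~\ref{tmfTheorem} then follows from a $q$-expansion principle. Only $6$ is inverted there, and not the order of $G$. For example, for a prime $p\ge5$ the theories with symmetry $\bbZ/p$ recover the functions on the $p$-torsion of the universal elliptic curve over $\bbZ[\frac16]$, supersingular fibers included.

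We do not prove or disprove the Stolz--Teichner conjecture, since our theories are not extended to points. Theorem~\ref{mainTheorem} measures what is missing without that extension. In degree zero $\pi_0$ is $\bbZ[j]\cong\pi_0\TMF$. In degree $-24$, however, the discriminant $\Delta$ is realized, while the least multiple of $\Delta$ coming from TMF is $24\Delta$ \cite{BR}. Moreover $\pi_4\,\eft^0\cong\bbZ\Lq$ is uncountable.

There are two further limitations. As in \cite{Ulrickson}, we take generators and relations as the definition of a field theory, and we do not prove a presentation of a bordism category. Also as in \cite{Ulrickson}, our deformations are smooth families. A concordance in the sense of \cite{ST11} carries more data, since it is defined on bordisms with non-constant maps to $\bbR$. We have not checked the hypotheses of Theorem~\ref{rigidityTheorem} for that finer relation.

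\subsection{Heuristics of the homotopy type}
The Ramond sector of a $2|1$-dimensional theory is a sequence of $1|1$-dimensional theories, one for each momentum. This suggests one copy of $BO$ for each power of $q$. The question is whether the modular invariant spectra contribute topology of their own.

One deformation always preserves modular invariance, namely multiplication of all partition functions by $e^{-m\cdot\mathrm{area}}$. As $m\to\infty$ it contracts the space of spectra. It conflicts with supersymmetry, though, because it lifts the zero modes that carry the index. We therefore first add a large trivial theory, which we call a reservoir, and transfer the index to it. Cardy's estimate \cite{Cardy} shows that a modular invariant reservoir can be large enough.

\section{Definitions and Preliminaries}

\subsection{Conventions}
Manifolds are smooth and without boundary, and equivalences of spaces are weak homotopy equivalences. For $\tau$ in the upper half-plane $\mathfrak h$ put $q^k=e^{2\pi ik\tau}$. The centralizer of $g\in G$ is $C(g)$.

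Let $\tG=G\times\{1,z\}$, where $z^2=1$. A commuting pair $(x,y)$ in $\tG$ records a $G$-bundle and a spin structure on a torus, with elements of $G$ standing for periodic fermions. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\bbZ)$ put $(x,y)\gamma=(x^ay^c,x^by^d)$. For pairs not in $G\times G$ define
\[
F(x,y;\tau)=
\begin{cases}
\theta_2/\eta=2q^{1/12}\prod_{k\ge1}(1+q^k)^2 & x\in G,\ y\notin G,\\
\theta_4/\eta=q^{-1/24}\prod_{k\ge1}(1-q^{k-1/2})^2 & x\notin G,\ y\in G,\\
\theta_3/\eta=q^{-1/24}\prod_{k\ge1}(1+q^{k-1/2})^2 & x\notin G,\ y\notin G.
\end{cases}
\]
Let $F'(x,y;\tau)$ be $\eta^{12}/\theta_2^4$, $\eta^{12}/\theta_4^4$ and $-\eta^{12}/\theta_3^4$ in the same three cases. The classical transformation laws give
\begin{equation}\label{thetaLaws}
\begin{aligned}
F(x,y;\gamma\tau)&=\zeta\, F((x,y)\gamma;\tau),\\
F'(x,y;\gamma\tau)&=(c\tau+d)^4F'((x,y)\gamma;\tau).
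\end{aligned}
\end{equation}
Here $\zeta$ is a $24$th root of unity independent of $\tau$, and $\zeta=1$ for the transformation $\tau\mapsto-1/\tau$.

\subsection{Spectral bundles}
Our families of state spaces are not locally trivial, because states may escape to infinite energy. The following definition is a smooth form of the configuration spaces of \cite{HST}; compare the cutoff condition in \cite{BEtorsion}.

\begin{defn}
A \emph{spectral bundle} over a manifold $B$ consists of real, complex or quaternionic inner product spaces $V_b$, each the algebraic direct sum of the eigenspaces of a symmetric operator $H_b$. For every $\Lambda\in\bbR$ we require the following.
\begin{itemize}
\item The sum $V^{<\Lambda}_b$ of the eigenspaces below $\Lambda$ is finite-dimensional, and the set $B_\Lambda$ of points at which $\Lambda$ is not an eigenvalue is open.
\item Over $B_\Lambda$, the family $V^{<\Lambda}$ is given the structure of a smooth vector bundle on which $H$ and the inner product are smooth. For $\Lambda<\Lambda'$ the inclusion $V^{<\Lambda}\subset V^{<\Lambda'}$ is smooth over $B_\Lambda\cap B_{\Lambda'}$.
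\end{itemize}
\end{defn}

An operator commuting with $H$ is smooth if it is smooth on each $V^{<\Lambda}$. A map from a vector bundle to $V$ is smooth if it is locally a smooth map to some $V^{<\Lambda}$. To specify a spectral bundle it suffices to give compatible bundles $V^{<\Lambda}$ near each point for arbitrarily large $\Lambda$, since spectral projections supply the rest. If $f$ is a smooth function on $B\times\bbR$, then $f(b,H_b)$ is a smooth operator, which we write as $f(H)$.

\subsection{Families of field theories}
The coordinate $\ell$ on $\bbR_{>0}$ below is the circumference of a circle.

\begin{defn}\label{family}
A \emph{family of field theories} of degree $n$ parameterized by a manifold $S$ is a complex spectral bundle $(V,H)$ over $S\times\bbR_{>0}$ with the following smooth data, all commuting with $H$:
\begin{itemize}
\item an orthogonal decomposition $V=\bigoplus_{x\in\tG}V_x$ and a unitary action of $\tG$ with $yV_x=V_{yxy^{-1}}$;
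\item a symmetric operator $P$ and an antiunitary operator $J$;
\item a symmetric operator $Q$ on the Ramond sector $\VR=\bigoplus_{g\in G}V_g$.
\end{itemize}
We regard $z$ as the grading, call the eigenvalues of $P$ momenta, and write $\VNS$ for the complement of $\VR$. There are four relations.
\begin{enumerate}
\item $P$ preserves each $V_x$ and commutes with $\tG$. On $V_x$ the operator $e^{2\pi iP}$ equals $e^{2\pi in/24}x$ if $x\in G$, and $e^{-2\pi in/48}x$ otherwise.
\item $Q$ preserves each $V_g$, commutes with $G$ and $P$, and anticommutes with $z$. On $\VR$ we have $H=P+2Q^2$.
\item $J$ maps $V_x$ to $V_{x^{-1}}$ and commutes with $G$, $P$ and $Q$. On $\VNS$ we have $Jz=zJ$ and $J^2=1$. On $\VR$ we have $Jz=(-1)^{n/2}zJ$ and $J^2=(-1)^{\lfloor n/4\rfloor}$.
\item For commuting $x,y\in\tG$ the partition function
\[
Z(x,y;\ell,\tau)=\tr_{V_x}\bigl(zy\,e^{2\pi i(\re\tau)P-2\pi(\im\tau)H}\bigr)
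\]
converges absolutely and is smooth on $S\times\bbR_{>0}\times\mathfrak h$. Put $\widehat Z=Z/\eta^n$ and $w=-n/2$ if $x,y\in G$, and put $\widehat Z=Z/F^{n/2}$ and $w=0$ otherwise. Then for all $\gamma\in SL_2(\bbZ)$,
\[
\widehat Z(x,y;\,|c\tau+d|\ell,\,\gamma\tau)=(c\tau+d)^w\,\widehat Z((x,y)\gamma;\ell,\tau).
\]
\end{enumerate}
A \emph{field theory} is a family parameterized by a point. Isomorphisms are smooth unitary maps preserving all the data. The family $\Pi E$ is obtained from $E$ by replacing $z$ with $-z$ on $\VR$.
\end{defn}

\begin{rmk}
These data follow the description of circles, cylinders and tori in \cite{ST11} and \cite{BEtorsion}. The space $V_x$ is the value on a supercircle with holonomy $x$. Supercylinders act by a super semigroup with generators $L_0=(H+P)/2$, $\bar L_0=(H-P)/2$ and $Q$. Relation (1) expresses the Dehn twist. The operator $J$ compares the inner product with the bilinear pairing given by a thin cylinder, and the signs in (3) replace a real Clifford module structure by Morita equivalence. Relation (4) says that the value on $\bbC/\ell(\bbZ+\tau\bbZ)$ does not depend on how the torus is cut open, up to the anomaly of $n$ chiral fermions.
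\end{rmk}

\begin{defn}\label{bounded}
A family is \emph{bounded} if its value $Z(z,z;\ell,i)$ on the square torus is bounded on $K\times\bbR_{>0}$ for every compact $K\subset S$.
\end{defn}

Conformal theories are bounded, as is any theory whose partition function has finite ultraviolet and infrared limits. We do not require that the spaces of states of a given momentum be finite-dimensional.

\subsection{A classifying space}\label{classifying}
A \emph{state module} is a finite-dimensional inner product space with the data of Definition~\ref{family}, satisfying (1)--(3), in which $Q=0$ and $H=P$. Orthogonal complements of submodules are submodules, so every state module is a sum of simple ones. A field theory is \emph{holomorphic} if it is independent of $\ell$ and is a sum of state modules. Holomorphic theories are bounded.

We add the word \emph{complex} when $J$ is omitted. A simple complex state module is given by a conjugacy class of elements $x\in\tG$, an irreducible representation of the centralizer of $x$, and a momentum $k$. The first two determine $k$ modulo $\bbZ$.

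The \emph{double} of a complex state module $W$ is $W\oplus\overline W$. Here $\overline W$ is the conjugate space, with sectors $\overline{W}_x=\overline{W_{x^{-1}}}$ and with $z$ multiplied by $(-1)^{n/2}$ on the Ramond sector. It is a state module under $J(v,\bar v')=(\pm v',\bar v)$, the sign being the required value of $J^2$.

\begin{lemma}\label{modules}
\begin{enumerate}
\item State modules which are isomorphic as complex state modules are isomorphic.
\item Non-isomorphic simple state modules have no complex constituent in common. A simple state module occurs in the double of each of its complex constituents.
\item If the partition function of a formal integer combination of complex state modules satisfies relation (4), then doubling multiplies it by $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a linear map $\phi$ respects everything except $J$, then $\phi_\lambda=\lambda\phi+\bar\lambda J\phi J^{-1}$ respects $J$ as well. If $\phi$ is invertible, so is $\phi_\lambda$ for all but finitely many $\lambda$ of modulus one, and the unitary part of such a $\phi_\lambda$ proves (1). If $\phi\neq0$, then $\phi_1$ or $\phi_i$ is non-zero, which proves (2).

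The partition function of the conjugate at $(x,y)$ is $Z(x^{-1},y^{-1})$, multiplied by $(-1)^{n/2}$ when $x,y\in G$. Relation (4) for $\gamma=-1$ says that this is $Z(x,y)$.
\end{proof}

Suppose that $4$ divides $n$. Then $J$ commutes with $z$, so a simple state module is purely even or purely odd. Let $W_\alpha$ run through the even simple modules in the Ramond sector. Write $k_\alpha$ for the momentum of $W_\alpha$ and $\bbF_\alpha$ for its endomorphism algebra.

\begin{defn}
Let $B_\alpha$ be $BO$, $BU$ or $BSp$ according as $\bbF_\alpha$ is $\bbR$, $\bbC$ or $\bbH$. Define
\[
B^n_G=\operatorname*{hocolim}_{N\to\infty}\ \prod_{k_\alpha\ge -N}B_\alpha .
\]
\end{defn}

For trivial $G$ and $n=0$ there is one real line $W_\alpha$ for each integer momentum. We then get $BO\Lq$, the base component of $\Omega^\infty KO\Lq$.

The Ramond sector of any family decomposes as
\begin{equation}\label{isotypic}
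\VR=\bigoplus_\alpha\ (M^+_\alpha\otimes_{\bbF_\alpha}W_\alpha)\oplus(M^-_\alpha\otimes_{\bbF_\alpha}\Pi W_\alpha),
\end{equation}
where the multiplicity spaces $M^\pm_\alpha$ are spectral bundles over $\bbF_\alpha$. Giving $Q$ amounts to giving maps $D_\alpha:M^+_\alpha\to M^-_\alpha$, and $H$ acts as $k_\alpha+2D_\alpha^*D_\alpha$ on $M_\alpha^+$ and as $k_\alpha+2D_\alpha D_\alpha^*$ on $M_\alpha^-$.

\subsection{Sheaves and simplicial sets}
We take all fibers from a fixed set-theoretic universe. Bounded families then form a sheaf of sets on the category of manifolds.

\begin{defn}
The $k$-simplices of the simplicial set $\eft^n_G$ are the bounded families parameterized by the affine space $\{t\in\bbR^{k+1}:\sum t_i=1\}$.
\end{defn}

Two bounded families over $S$ are \emph{concordant} if they are the restrictions to $0$ and $1$ of a bounded family over $S\times\bbR$. For any sheaf of sets on manifolds, concordance classes over $S$ correspond naturally to homotopy classes of maps from $S$ to the associated simplicial set \cite[Proposition 2.17]{MW}.

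Gluing along an isomorphism produces a concordance, and does so naturally. Hence naturally isomorphic constructions induce homotopic maps. In particular, direct sum makes $\eft^n_G$ a homotopy associative and commutative H-space.

\section{Properties of Families of Field Theories}

We draw four consequences from the relations. There is an elliptic genus, theories without zero modes are trivial, the number of zero modes grows moderately, and the spectrum is analytic in $\ell$.

\subsection{The elliptic genus}
The following objects are familiar from equivariant elliptic cohomology and generalized moonshine \cite{Devoto,Ganter}.

\begin{defn}\label{mf}
An element of $\MF^n_G$ is a function $f(g,h;\tau)$ of a commuting pair in $G$ and a point of $\mathfrak h$, invariant under simultaneous conjugation, such that
\[
f(g,h;\gamma\tau)=(c\tau+d)^{-n/2}f((g,h)\gamma;\tau),\qquad
f(g,h;\tau)=\sum_{k}\chi_{g,k}(h)q^k .
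\]
The sum converges, runs over a subset of $|G|^{-1}\bbZ$ which is bounded below, and each $\chi_{g,k}$ is a virtual character of $C(g)$.
\end{defn}

The transformation $\tau\mapsto\tau+1$ shows that $g$ acts by $e^{2\pi ik}$ on the constituents of $\chi_{g,k}$. So $\eta^nf$ is the character of a formal integer combination of even Ramond complex state modules. When $4$ divides $n$, we call $f$ \emph{real} if $\eta^nf$ is the character of a formal integer combination of the $W_\alpha$.

For a field theory $E$ put $\Ell(E)(g,h;\tau)=\widehat Z(g,h;\ell,\tau)$. The operator $Q$ pairs the even and odd states outside its kernel. Thus $Z(g,h;\ell,\tau)$ is a series in $q$, in which the coefficient of $q^k$ is the supertrace of $h$ on the momentum $k$ part of $V_g^{<\Lambda}$, for any $\Lambda>k$. This virtual character is locally constant, both in $\ell$ and in families. It vanishes for $k\ll0$, since $H=P$ on the kernel of $Q$. Relation (4) now shows that $\Ell(E)\in\MF^n_G$. Clearly $\Ell$ is additive, and $\Ell(\Pi E)=-\Ell(E)$.

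\subsection{Adding vacuum energy}
Replacing $H$ by $H+2m\ell^2$ multiplies every partition function by
\begin{equation}\label{area}
e^{-4\pi m\ell^2\im\tau}.
\end{equation}
The area $\ell^2\im\tau$ is invariant under $(\ell,\tau)\mapsto(|c\tau+d|\ell,\gamma\tau)$, so relation (4) is preserved. This gives a precise form of the principle, used for example in \cite{GJFW}, that a theory with broken supersymmetry is trivial.

\begin{lemma}\label{mass}
Let $E$ be a bounded family.
\begin{enumerate}
\item If $Q$ is injective at every point, then $E$ is concordant to $0$.
\item $E\oplus\Pi E$ is concordant to $0$.
\end{enumerate}
Hence $\pi_0\,\eft^n_G$ is a group, and all path components are equivalent.
\end{lemma}

\begin{proof}
(1) For $t<1$ put $m=t^2/(1-t)$, and replace $H$ and $Q$ by
\[
H+2m\ell^2\quad\text{and}\quad Q\sqrt{1+m\ell^2/Q^2}.
\]
For $t\ge1$ take the zero vector space. Since $H$ is locally bounded below, each $V^{<\Lambda}$ vanishes near any point with $t=1$, so this is a spectral bundle. The factor \eqref{area}, extended by zero, is smooth and at most $1$. We have a bounded family over $S\times\bbR$.

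(2) Put $\lambda=i^{n/2}$. On the Ramond sector of $E\oplus\Pi E$ consider
\[
\epsilon=\begin{pmatrix}0&\bar\lambda z\\ \lambda z&0\end{pmatrix},
\]
where $z$ is the grading of $E$. This is an odd symmetric involution. It anticommutes with $Q$ and commutes with $G$, $P$, $H$ and $J$. The operators $Q+t\ell\epsilon$ and $H+2t^2\ell^2$ therefore define a concordance, and part (1) applies at $t=1$.
\end{proof}

\subsection{Growth lemma}
Put $T_x(\ell,u)=\tr_{V_x}e^{-2\pi uH}=Z(x,z;\ell,iu)$. By relation (4) and \eqref{thetaLaws}, this equals $Z(z,x^{-1};\ell u,i/u)$. The trace of a unitary operator times a positive operator is bounded in modulus by the trace of the latter. Hence
\begin{equation}\label{traceBounds}
T_x(\ell,u)\le T_z(\ell u,1/u),\qquad\text{and}\qquad
T_x(\ell,u)\le T_x(\ell,1)^u\quad\text{for }u\ge1.
\end{equation}

Call an integer-valued function $r$ on simple state modules, or on simple complex state modules, \emph{moderate} if there is a constant $C$ with the following property. If $W$ has momentum $k$, then $|r(W)|\le e^{C\sqrt{1+|k|}}$, and $r(W)=0$ when $k<-C$.

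\begin{lemma}\label{growth}
\begin{enumerate}
\item Let $4$ divide $n$. For a bounded family over a compact manifold $S$, the numbers $r_\alpha=\sup_{S\times\bbR_{>0}}\dim\ker D_\alpha^*$ are finite and moderate.
\item For $f\in\MF^n_G$ the multiplicities in $\eta^nf$ are moderate.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases we show that a multiplicity $r$ at momentum $k$ satisfies
\[
|r|\,e^{-2\pi ku}\le e^{C\max(u,1/u)}\qquad\text{for all }u>0.
\]
Letting $u\to\infty$ and setting $u=(1+|k|)^{-1/2}$ then gives the two conditions.

In case (1), boundedness and \eqref{traceBounds} give $T_g(\ell,u)\le e^{C\max(u,1/u)}$ uniformly on $S\times\bbR_{>0}$. Each zero mode in $V_g$ of momentum $k$ contributes $e^{-2\pi ku}$ to this trace.

In case (2), the function $\max_{g,h}|\eta^nf(g,h;\tau)|$ is $SL_2(\bbZ)$-invariant, and it is at most $e^{C\im\tau}$ on the standard fundamental domain. If $\im\tau=u$, then $\im\gamma\tau\le\max(u,1/u)$ for all $\gamma$. So the function is at most $e^{C\max(u,1/u)}$ on the line $\im\tau=u$. Now take Fourier coefficients and pair with an irreducible character.
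\end{proof}

\subsection{Analyticity lemma}
In this subsection $E$ is a single field theory, not necessarily bounded. A partition function is holomorphic in the length of a cylinder, and modular invariance exchanges length with circumference. Holomorphic dependence on the metric is an axiom in \cite{KS}; here a form of it is a consequence.

We use a special case of the cross theorem of Bernstein, Siciak and Zahariuta \cite[Chapter 5]{JP}. Let $\mathcal D,\Omega\subset\bbC$ be domains, $I\subset\mathcal D$ an open real interval, and $\Omega'\subset\Omega$ a non-empty open set. Suppose a function on $(I\times\Omega)\cup(\mathcal D\times\Omega')$ is holomorphic on $\{\ell\}\times\Omega$ for each $\ell\in I$ and on $\mathcal D\times\{\lambda\}$ for each $\lambda\in\Omega'$. Then it extends holomorphically to a neighborhood of that set.

\begin{lemma}\label{analytic}
Suppose $\Lambda$ is not an eigenvalue of $H$ at $\ell_0$. For each $g\in G$, each $k$ and each integer $m\ge0$, the trace of $H^m$ on the momentum $k$ part of $V_g^{<\Lambda}$ is real analytic in $\ell$ near $\ell_0$.
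\end{lemma}

\begin{proof}
Let $(e_\nu,k_\nu)$ be the joint eigenvalues of $2\pi H/\ell$ and $P$ on $V_g$ at circumference $\ell$. Choose an open interval $I\ni\ell_0$ with compact closure in $\bbR_{>0}$, and numbers $e'<e''$, such that for $\ell\in I$ the $e_\nu$ coming from $V_g^{<\Lambda}$ are at most $e'$ and the others are at least $e''$. Let $\mathcal D=\{\ell\in\bbC:\re\ell\in I\}$ and $t_0=\sup I$.

Fix a rational number $a/c$ in lowest terms with $c>0$, complete it to $\gamma\in SL_2(\bbZ)$, and put $(x,y)=(g,z)\gamma$. Consider
\[
\phi(\ell,t)=\sum_\nu e^{2\pi ik_\nu a/c}e^{-te_\nu}=Z\Bigl(g,z;\ell,\frac ac+\frac{it}\ell\Bigr).
\]
By relation (4) and \eqref{thetaLaws}, there is a constant $\zeta$ of modulus one such that
\[
\phi(\ell,t)=\zeta\,Z\Bigl(x,y;ct,-\frac dc+\frac{i\ell}{c^2t}\Bigr)
=\zeta\tr_{V_x}\bigl(zy\,e^{-2\pi i(d/c)P}e^{-2\pi\ell H/(c^2t)}\bigr).
\]
The last trace is taken at circumference $ct$. For each $t>0$ it extends $\phi$ holomorphically to $\ell\in\mathcal D$. Writing $\ell_1=\re\ell$, we obtain from \eqref{traceBounds}, for $t\ge t_0$,
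\[
|\phi(\ell,t)|\le T_x\Bigl(ct,\frac{\ell_1}{c^2t}\Bigr)
\le T_z\Bigl(\frac{\ell_1}c,\frac{c^2t}{\ell_1}\Bigr)
\le T_z\Bigl(\frac{\ell_1}c,1\Bigr)^{c^2t/\ell_1}\le e^{Ct}.
\]
The constant $C$ is independent of $\ell\in\mathcal D$ and $t$. Enlarge it so that $-C$ lies below $e'$ and below all the $e_\nu$ for $\ell\in I$.

The extension is continuous in $t$ by Vitali's theorem. Therefore
\[
\psi(\ell,\lambda)=\int_{t_0}^\infty e^{\lambda t}\phi(\ell,t)\,dt
\]
is holomorphic on $\mathcal D\times\Omega'$, where $\Omega'=\{\re\lambda<-C\}$. For $\ell\in I$ we have
\[
\psi(\ell,\lambda)=\sum_\nu e^{2\pi ik_\nu a/c}\,\frac{e^{t_0(\lambda-e_\nu)}}{e_\nu-\lambda}.
\]
This is holomorphic in $\lambda$ on the domain $\Omega=\bbC\setminus([-C,e']\cup[e'',\infty))$. By the cross theorem, $\psi$ is holomorphic near $I\times\Omega$. Integrating $\lambda^m\psi$ around $[-C,e']$ shows that
\[
\sum_{e_\nu\le e'}e^{2\pi ik_\nu a/c}\,e_\nu^m
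\]
is real analytic on $I$. Only finitely many momenta occur in this sum, and they define distinct characters of $\bbQ$. Varying $a/c$ separates them.
\end{proof}

\begin{prop}\label{rigid}
If $\Ell(E)=0$, then $E\cong\Pi E$.
\end{prop}

\begin{proof}
We need a smooth unitary operator $U$ on $\VR$ which anticommutes with $z$ and preserves all the other data.

Work first near one value of $\ell$, on the momentum $k$ part of $\VR^{<\Lambda}$. Odd powers of $Q$ have trace zero, and even powers have analytic trace by Lemma~\ref{analytic}. So the characteristic polynomial of $Q$ has analytic coefficients. A monic polynomial with real roots whose coefficients are analytic in one real variable has roots which can be chosen analytically; this is Rellich's theorem, see \cite{AKLM}.

Let $\sigma_1,\dots,\sigma_r$ be the distinct analytic functions so obtained. Off a discrete set, the orthogonal projection onto the $\sigma_i$-eigenspace is
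\[
\prod_{j\ne i}(Q-\sigma_j)\Big/\prod_{j\neq i}(\sigma_i-\sigma_j).
\]
The numerator is smooth, the denominator has zeros of finite order, and the quotient is bounded. By Taylor's formula the quotient extends smoothly. Thus the bundle splits orthogonally into smooth subbundles $V[k,\sigma_i]$ on which $Q=\sigma_i$. Being determined off a discrete set, they do not depend on $\Lambda$, and they are preserved by $G$, by $J$ and by the projections onto the $V_g$. The grading exchanges $V[k,\sigma]$ with $V[k,-\sigma]$.

Continue each germ $\sigma$ analytically to the largest interval on which it remains such an eigenvalue, and call the result a branch. For each $k$ the non-zero branches come in pairs $\{\sigma,-\sigma\}$. Select one branch $\sigma$ from each pair, and let $U$ be $1$ on $V[k,\sigma]$ and $-1$ on $V[k,-\sigma]$. Locally on each $\VR^{<\Lambda}$ this is a finite signed sum of smooth projections.

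It remains to define $U$ on $V[k,0]$. Here $Q=0$ and $H=k$, so this is a vector bundle of state modules over all of $\bbR_{>0}$. A unitary connection preserving the sectors and averaged over $\tG$ and $J$ trivializes it. The non-zero branches contribute nothing to $\Ell(E)$. Hence the even and odd parts of $V[k,0]$ have the same character, and $V[k,0]\cong\Pi V[k,0]$ by Lemma~\ref{modules}(1).
\end{proof}

\section{The Map and Its Inverse}

We construct a map from $B^n_G$ to the space of field theories. We then show how to deform a given family into its image.

\subsection{Reservoirs}

\begin{lemma}\label{reservoir}
For every $C>0$ there is a holomorphic theory of degree $n$ in which each simple state module of momentum $k\ge-C$ has multiplicity at least $e^{C\sqrt{1+|k|}}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{modules} it suffices to prove the complex version and then double. Complex holomorphic theories can be tensored sector by sector; degrees add and partition functions multiply. We use three factors.

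The first consists of free fermions. Choose $n'>0$ with $n'\equiv n\pmod{48}$. The product expansions of $F$ show that there is a complex holomorphic theory $X_1$, with trivial action of $G$, whose partition function is $0$ on $G\times G$ and $F^{n'/2}$ on the other pairs. It has degree $n$ by \eqref{thetaLaws}, and each of its sectors contains states of both parities.

The second, $X_2$, has degree zero and trivial action of $\tG$. Each of its sectors is a graded vector space $U=\bigoplus_{k\ge-1}U_k$ with $\sum(\dim U_k)q^k=j(\tau)$.

The third, $X_3$, is built from $U$ as for a permutation orbifold \cite{DMVV}. Let $g\in G$ have order $m$. Let $P$ act on $U_k$ by $k/m$, and let $g$ act by $e^{2\pi iP}$. Tensor induce this representation from $\langle g\rangle$ to $C(g)$, and take the $[G:C(g)]$-th tensor power. The result has $|G|/m$ tensor factors, and $g$ acts on it by $e^{2\pi iP}$ for the total momentum $P$. We use it for both sectors $g$ and $gz$, with $z$ acting trivially, and extend by conjugation.

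Let $h\in C(g)$, and let $m'>0$ be least with $h^{m'}=g^e$ for some $e$. Then $h$ permutes the tensor factors in cycles of length $m'$, so
\[
\tr(hq^P)=j\Bigl(\frac{m'\tau+e}{m}\Bigr)^{|G|/mm'}.
\]
Here $mm'$ is the order of $\langle g,h\rangle$, and $j$ is being evaluated on the lattice
\[
\mathcal L(g,h;\tau)=\{r+s\tau:\ r,s\in\bbZ,\ g^r=h^s\}.
\]
Substitution gives $(c\tau+d)\mathcal L(g,h;\gamma\tau)=\mathcal L((g,h)\gamma;\tau)$. Thus $X_3$ is a complex holomorphic theory of degree zero.

Put distinct members of a homogeneous orthonormal basis of $U$ in the different tensor factors. Their product generates the representation of $C(g)$ induced from a character of $\langle g\rangle$. Choosing the sum of their degrees modulo $m$ gives any character we like. So the $g$-sector of $X_3$ contains every irreducible representation of $C(g)$. Consequently, for each $x\in\tG$, every irreducible representation $\rho$ of the centralizer of $x$ occurs in the $x$-sector of $X_1\otimes X_3$ at some momentum $k_{x,\rho}$.

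Let $c_N(k)\geq0$ be the coefficient of $q^k$ in $j^N$. Since $c_1(k)\ge2$ for $k\ge0$ and $\log c_1(k)\sim4\pi\sqrt k$, there is a $\delta>0$ with $c_1(k)\ge e^{\delta\sqrt{1+k}}$ for $k\ge0$. Splitting $k\ge 0$ into $N$ parts, each at least $\lfloor k/N\rfloor$, gives $c_N(k)\ge e^{\delta\sqrt{N(1+k)}}$. Hence
\[
c_{2N}(k)\ge c_N(k+N)\ge e^{\delta\sqrt{N(1+k+N)}}\qquad\text{for }k\ge-N.
\]
The simple module $(x,\rho,k)$ occurs in $X_1\otimes X_3\otimes X_2^{\otimes2N}$ at least $c_{2N}(k-k_{x,\rho})$ times. There are finitely many pairs $(x,\rho)$, so a large $N$ suffices.
\end{proof}

Let $R'_N$ be the direct sum of such theories for $C=1,\dots,N$. The $N$-th \emph{reservoir} is
\[
R_N=R'_N\oplus\Pi R'_N .
\]
It is concordant to $0$, and so is its complement in $R_{N+1}$. Every moderate function is bounded in absolute value by the multiplicities of $R_N$ once $N$ is large.

\subsection{Families of field theories from vector bundles}
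From here through Section~\ref{surjSection} we assume that $4$ divides $n$.

Let $d_{\alpha,N}$ be the multiplicity of $W_\alpha$ in $R_N$, which is also that of $\Pi W_\alpha$. Consider the sheaf whose sections over $S$ are the tuples $\xi=(\xi_\alpha)$, where $\xi_\alpha$ is an $\bbF_\alpha$-vector bundle of rank $d_{\alpha,N}$ with inner product. Its simplicial set $Y_N$ is a model for the product of the corresponding classifying spaces. Adding trivial bundles gives maps $Y_N\to Y_{N+1}$.

For fixed $N$ we have $d_{\alpha,N}=0$ when $k_\alpha\ll0$, and $d_{\alpha,N}\ge N$ when $k_\alpha\ge-N$. The stable range for the classical groups therefore shows that stabilization is an equivalence from the telescope of the $Y_N$ to $B^n_G$.

\begin{defn}\label{comparisonMap}
The family $\Phi_N(\xi)$ is obtained from the constant family $R_N$ by replacing each even multiplicity space $M^+_\alpha$ in \eqref{isotypic} with $\xi_\alpha$.
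\end{defn}

This does not change the partition function, so $\Phi_N(\xi)$ is a bounded family. Stabilizing $\xi$ and then applying $\Phi_{N+1}$ adds to $\Phi_N(\xi)$ the complement of $R_N$ in $R_{N+1}$. A fixed path from that complement to $0$ gives a homotopy between the two maps. We obtain a map on the telescope,
\[
\Phi:B^n_G\longrightarrow\eft^n_G ,
\]
with values in the component of $0$.

\subsection{Principal construction}
We first map a trivial bundle of controlled rank onto the states of low energy. The rank must not depend on how close the non-zero eigenvalues come to zero.

\begin{lemma}\label{cutoff}
Let $(M,A)$ be a spectral $\bbF$-bundle over a manifold $B$, with $A\ge0$ and $\dim\ker A\le r$ everywhere. Let $d\ge(\dim B+1)r$. Then there are a smooth map $\beta:\bbF^d\to M$ and a smooth function $\kappa:B\times\bbR\to[0,1]$ with
\[
\beta\beta^*=\kappa(A).
\]
Moreover $\kappa=1$ near $B\times(-\infty,0]$, and locally on $B$ we have $\kappa(b,\lambda)=0$ for large $\lambda$.
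\end{lemma}

\begin{proof}
Each point has a neighborhood on which, for some $\Lambda>0$, the bundle $M^{<\Lambda}$ is defined and trivial of rank at most $r$. Refine this cover to a locally finite cover $(U_i)$, with cutoffs $\Lambda_i$, whose index set is partitioned into sets $I_0,\dots,I_{\dim B}$ in such a way that the $U_i$ with $i\in I_p$ are pairwise disjoint. For instance, take the open stars of the barycenters in the subdivision of a fine triangulation.

Choose smooth functions $\rho_i$ supported in $U_i$ with $\sum\rho_i^2=1$. Choose smooth $\chi_i:\bbR\to[0,1]$ equal to $1$ below $\Lambda_i/2$ and to $0$ above $\Lambda_i$. Over $U_i$ choose $\pi_i:\bbF^r\to M^{<\Lambda_i}$ with $\pi_i\pi_i^*=1$. Put
\[
\beta_p=\sum_{i\in I_p}\rho_i\,\chi_i(A)\,\pi_i,\qquad
\beta=(\beta_0,\dots,\beta_{\dim B},0).
\]
At any point at most one term of $\beta_p$ is non-zero. Hence $\beta\beta^*=\sum_i\rho_i^2\chi_i(A)^2$, and we take $\kappa(b,\lambda)=\sum_i\rho_i(b)^2\chi_i(\lambda)^2$.
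\end{proof}

The next proof uses the standard stabilization of a family of Fredholm operators. The point is to carry it out with exact control of the spectrum.

\begin{prop}\label{keyConstruction}
Let $E$ be a bounded family over a compact manifold $S$, with vanishing elliptic genus at each point. Then $E$ is concordant to $\Phi_N(\xi)$ for some $N$ and $\xi$.
\end{prop}

\begin{proof}
By Lemma~\ref{modules}(2), the characters of the $W_\alpha$ are linearly independent. So each $D_\alpha$ has numerical index zero. It follows that $D_\alpha^*D_\alpha$ and $D_\alpha D_\alpha^*$ have the same eigenvalues with the same multiplicities, including the eigenvalue zero.

By Lemma~\ref{growth}(1) we can choose $N$ with $d_{\alpha,N}\ge(\dim S+2)r_\alpha$ for all $\alpha$. Since $R_N$ is concordant to $0$, it suffices to deform $E\oplus R_N$.

Fix $\alpha$ and drop it from the notation. Put $d=d_{\alpha,N}$ and $A=DD^*$. Apply Lemma~\ref{cutoff} to $(M^-,A)$ over $B=S\times\bbR_{>0}$. Let $t\in\bbR$ be the concordance parameter, put $\mu=t\ell$, and define
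\[
f(b,t,\lambda)=\sqrt{1+\mu^2\,\frac{1-\kappa(b,\lambda)}{\lambda}} .
\]
This is smooth, because $1-\kappa$ vanishes near $\lambda\le0$.

The multiplicity spaces of $E\oplus R_N$ are $M^\pm\oplus\bbF^d$. Define
\[
D_t=\begin{pmatrix}f(A)D&\mu\beta\\0&0\end{pmatrix}:\ M^+\oplus\bbF^d\longrightarrow M^-\oplus\bbF^d .
\]
At $t=0$ this is the supercharge of $E\oplus R_N$. Since $f^2\lambda+\mu^2\kappa=\lambda+\mu^2$, we have
\begin{equation}\label{exactShift}
D_tD_t^*=\begin{pmatrix}A+\mu^2&0\\0&0\end{pmatrix}.
\end{equation}

Near a given point choose a cutoff $\Lambda$ for $D^*D$ and $A$ beyond the support of $\kappa$. Then $D_t$ is the direct sum of two blocks. The lower block consists of the two copies of $\bbF^d$ and the parts of $M^\pm$ below $\Lambda$. It is a smooth map between vector bundles of equal finite rank, so $D_t^*D_t$ and $D_tD_t^*$ have the same eigenvalues there, all less than $\Lambda+\mu^2$. On the upper block $D_t^*D_t=D^*D+\mu^2$, with eigenvalues greater than $\Lambda+\mu^2$. The lower blocks, for large $\Lambda$, therefore make the deformed multiplicity spaces into spectral bundles.

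By \eqref{exactShift}, in each parity the deformed energies are those of $E$ raised by $2\mu^2$, together with those of $R_N$. No energy has decreased, so locally only finitely many $\alpha$ contribute below a given energy. We can thus sum over $\alpha$ to obtain a Ramond sector over $S\times\bbR$. On the Neveu--Schwarz sector we raise the energies of $E$ by $2\mu^2$ and leave $R_N$ alone. Relations (1)--(3) hold by construction. For every pair $(x,y)$ the partition function is
\[
e^{-4\pi t^2\ell^2\im\tau}Z_E+Z_{R_N}.
\]
So relation (4) and boundedness hold as well.

At $t=1$ each $D_t$ maps onto $M^-$, and its kernel is a vector bundle of rank $d$ over $S\times\bbR_{>0}$. This kernel is isomorphic to the pullback of a bundle $\xi_\alpha$ on $S$. The kernel of the deformed $Q$, together with the Neveu--Schwarz sector of $R_N$, is thus a direct summand isomorphic to $\Phi_N(\xi)$. Its complement has partition function $e^{-4\pi\ell^2\im\tau}Z_E$, so it is also a bounded family. The operator $Q$ is injective on the complement, which is therefore concordant to $0$ by Lemma~\ref{mass}.
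\end{proof}

\section{Equivalence}

We show that $\Phi$ is an equivalence onto the component of $0$, and then determine the set of components.

\subsection{Injectivity of the induced map}

\begin{prop}\label{injective}
The map $\Phi$ is injective on $\pi_p$ for every $p\ge1$.
\end{prop}

\begin{proof}
Restrict a family over a compact manifold $S$ to $\ell=1$. For each $\alpha$, Lemma~\ref{cutoff} supplies a smooth $\beta:\bbF_\alpha^d\to M^-_\alpha$ such that $(D_\alpha,\beta):M^+_\alpha\oplus\bbF_\alpha^d\to M^-_\alpha$ is onto. Locally its kernel is that of a surjection of finite rank bundles, so it is a vector bundle. The class
\[
[\ker(D_\alpha,\beta)]-[\bbF_\alpha^d]
\]
in the $\bbF_\alpha$-linear K-theory of $S$ does not depend on $\beta$, as one sees by comparing two choices with their direct sum. It is a concordance invariant, because $\beta$ can be chosen on a neighborhood of $S\times[0,1]$.

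For $\Phi_N(\xi)$ this class is $[\xi_\alpha]-d_{\alpha,N}$. If $S=S^p$ and $\Phi_N(\xi)$ is concordant to $0$, then every $\xi_\alpha$ is stably trivial. So $\xi$ represents zero in $\pi_pB^n_G$.
\end{proof}

\subsection{Surjectivity of the induced map}\label{surjSection}

\begin{prop}\label{surjective}
The map $\Phi$ is surjective on $\pi_p$ for every $p\ge1$, and $\Ell$ is injective on $\pi_0\,\eft^n_G$.
\end{prop}

\begin{proof}
The component of $0$ is a connected H-space, so its $p$-th homotopy group is the set of free homotopy classes of maps from $S^p$. Such a class is represented by a bounded family over $S^p$ with vanishing elliptic genus. By Proposition~\ref{keyConstruction} it comes from a map $S^p\to Y_N$, and $Y_N$ is connected.

For $S=\pt$ the same proposition connects any theory with vanishing elliptic genus to some $R_N$, and hence to $0$.
\end{proof}

\subsection{Path components}
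Now let $n$ be any even integer.

\begin{prop}\label{realize}
Let $f\in\MF^n_G$.
\begin{enumerate}
\item $4f$ is the elliptic genus of a holomorphic theory.
\item If $8$ divides $n$, then $f$ is an elliptic genus if and only if it is real. In that case it is the elliptic genus of a holomorphic theory.
\item If $8$ divides $n$ and $G$ is abelian, then $f$ is real.
\end{enumerate}
\end{prop}

\begin{proof}
Consider a formal combination of state modules, with moderate integer multiplicities, whose partition function satisfies relation (4). Adding a large reservoir makes all multiplicities non-negative and does not change the elliptic genus. So it suffices to construct such combinations. Let $X$ be the combination of even Ramond complex state modules with character $\eta^nf$. Its multiplicities are moderate by Lemma~\ref{growth}(2).

(1) The partition function of $X-\Pi X$ is $2\eta^nf$ on $G\times G$ and zero on all other pairs. Double it and use Lemma~\ref{modules}(3).

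(2) The function $\eta^n\Ell(E)$ is the character of $\sum_\alpha(\operatorname{ind}D_\alpha)W_\alpha$, so elliptic genera are real. Conversely, suppose that $X=\sum m_\alpha W_\alpha$, and write $n=8\nu$. Let $W'_\alpha$ be a copy of $W_\alpha$ in which the sector $g$ is renamed $gz$, and on which $z$ acts by $(-1)^\nu$. It is a state module, since $J^2=1$ and $e^{2\pi in/24}=(-1)^\nu e^{-2\pi in/48}$. Consider
\[
\sum_\alpha m_\alpha\bigl(W_\alpha+(-1)^\nu W'_\alpha\bigr).
\]
Its partition function is $\eta^nf(g,h)$ at the pairs $(g,h)$, $(g,hz)$ and $(gz,h)$, and it is $(-1)^\nu\eta^nf(g,h)$ at $(gz,hz)$. So $\widehat Z=f$ on $G\times G$, and $\widehat Z=f\cdot(F')^\nu$ on the other pairs. Since $f$ has weight $-4\nu$, relation (4) follows from \eqref{thetaLaws}.

(3) The even Ramond simple complex state modules are lines $(g,\chi,k)$, where $\chi$ is a character of $G$. The identity $f(g^{-1},h^{-1};\tau)=f(g,h;\tau)$ says that $(g,\chi,k)$ and $(g^{-1},\bar\chi,k)$ have equal multiplicities in $X$. If these lines are different, their sum is a double. If they coincide, complex conjugation makes the line a state module.
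\end{proof}

\subsection{Conclusion}
Lemma~\ref{mass} and Propositions~\ref{injective}, \ref{surjective} and~\ref{realize} prove Theorem~\ref{mainTheorem}. For its last statement, recall that the modular functions with integral $q$-expansion and no poles in $\mathfrak h$ form the ring $\bbZ[j]$.

The first assertion of Theorem~\ref{rigidityTheorem} follows from Proposition~\ref{rigid} and the equation $\Ell(\Pi E)=-\Ell(E)$. Under the hypotheses of the second assertion, $\Pi E$ is an inverse of $E$. If $\Ell(E)=0$, then $E\oplus E\cong E\oplus\Pi E\sim0$. The cokernel is killed by $4$ by Proposition~\ref{realize}(1).

By Lemma~\ref{mass}, concordance of bounded theories satisfies these hypotheses. Hence
\[
\Ell:\bigl(\pi_0\,\eft^n_G\bigr)[\tfrac12]\longrightarrow\MF^n_G[\tfrac12]
\]
is an isomorphism for every even $n$. Composing its inverse with the map of Proposition~\ref{tmfComparison} proves Theorem~\ref{tmfTheorem}.

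\appendix

\section{Equivariant Topological Modular Forms}

Let $\cM$ be the moduli stack of smooth elliptic curves over $\bbZ$, with universal curve $\mathcal C$ and Hodge bundle $\omega$. The Tate curve defines a flat map $T:\operatorname{Spec}\bbZ\Lq\to\cM$.

We use the following facts about equivariant TMF for finite groups. The first three come from Lurie's construction of tempered cohomology and his base change, finiteness and character theorems \cite[Section 4]{Lurie}; see also \cite{GM}. The fourth combines base change with the work of Davies and Linskens, who construct the derived Tate curve and identify its tempered cohomology with quasi-elliptic cohomology extended to $\bbZ\Lq$ \cite{DL}.

\begin{enumerate}
\item[(a)] There is a quasi-coherent sheaf of spectra $\mathcal O_G$ on $\cM$, with coherent homotopy sheaves, such that $\TMF^n_G(\pt)=\pi_{-n}\Gamma(\cM,\mathcal O_G)$. Put $\cF_G=\pi_{-n}\mathcal O_G$.
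\item[(b)] Let $A$ be abelian, with character group $\widehat A$. Then $\cF_A$ is $\omega^{-n/2}$ tensored with the functions on the finite flat group scheme $\Hom(\widehat A,\mathcal C)$. In particular it is locally free.
\item[(c)] Over $\bbQ$, restriction identifies $\cF_G$ with the limit of the $\cF_A$ over the abelian subgroups of $G$, with respect to inclusions and conjugations.
\item[(d)] Naturally in $G$, the module $T^*\cF_G$ consists of the conjugation invariant families of formal Laurent series $\sum_k\chi_{g,k}q^k$ in which $\chi_{g,k}$ is a virtual character of $C(g)$ on whose constituents $g$ acts by $e^{2\pi ik}$. This is a free $\bbZ\Lq$-module. For abelian groups it is the description of the torsion of the Tate curve in \cite[Sections 8.7--8.8]{KM}.
\end{enumerate}

\begin{prop}\label{tmfComparison}
The $q$-expansion map $\TMF^n_G(\pt)[\frac16]\to\MF^n_G[\frac16]$ has finite kernel and cokernel. It is bijective if $G$ is abelian or if its domain is free over $\bbZ[\frac16,j]$.
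\end{prop}

\begin{proof}
Write $\cF=\cF_G$. A pair $(g,h)$ in an abelian group $A$ determines the homomorphism $\widehat A\to\bbC/(\bbZ+\tau\bbZ)$ which sends $\chi$ to $u\tau+v$, where $\chi(g)=e^{2\pi iu}$ and $\chi(h)=e^{2\pi iv}$. Every homomorphism arises in this way exactly once. Multiplication by $c\tau+d$ carries the homomorphism of $(g,h)$ at $\gamma\tau$ to that of $(g,h)\gamma$ at $\tau$.

By (b) and (c), it follows that $\cF$ is locally free in characteristic zero. It also follows that its sections over $\cM_\bbC$ are the functions of Definition~\ref{mf} with arbitrary class functions allowed as coefficients. Pulling back along $T$ gives their Fourier expansions.

The $j$-invariant of the Tate curve is transcendental over every prime field. So the image of $T$ contains the generic points of $\cM$ and of each $\cM_{\bbF_p}$. By (d) and flatness, $\cF$ is locally free at these points. It therefore fails to be locally free at only finitely many closed points.

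Since $\cM$ is regular of dimension two, the double dual $\cF'$ of $\cF$ is locally free. The map $\cF\to\cF'$ is an isomorphism away from those finitely many points. It is also an isomorphism over $\bbC$ and after pulling back along $T$.

We claim that
\begin{equation}\label{qexp}
H^0(\cM,\cF')=\MF^n_G .
\end{equation}
We follow Katz's proof of the $q$-expansion principle \cite[Section 1.6]{Katz}. For an abelian group $K$ consider the map
\[
H^0(\cM,\cF'\otimes K)\longrightarrow T^*\cF'\otimes_{\bbZ\Lq}K\Lq .
\]
For $K=\bbZ$ and $K=\bbF_p$ it is injective, because a section of a vector bundle on an integral stack is determined at the generic point. Both sides are left exact in $K$, and the left side commutes with directed unions. So the map is injective for every $K$. Taking $K=\bbC/\bbZ$ shows that a section over $\cM_\bbC$ is defined over $\bbZ$ exactly when its expansion lies in $T^*\cF'$. By (d), this proves \eqref{qexp}.

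Global sections of quasi-coherent sheaves of spectra on $\cM$ commute with colimits \cite{MM}, and hence with inverting $6$. The stack $\cM[\frac16]$ is the quotient of an affine scheme by $\mathbb G_m$, so it has no higher quasi-coherent cohomology. The descent spectral sequence therefore gives
\[
\TMF^n_G(\pt)[\tfrac16]=H^0(\cM,\cF)[\tfrac16].
\]
The map in the proposition is the one induced by $\cF\to\cF'$. Its kernel and cokernel are the sections of coherent sheaves supported at finitely many closed points, so they are finite.

If $G$ is abelian, then $\cF=\cF'$ by (b). If the domain $L$ is free over $\bbZ[\frac16,j]$, then the finite kernel is zero. Moreover $\operatorname{Ext}^1(K,L)=0$ for every finite module $K$, because this ring has depth two at each maximal ideal. The finite cokernel thus splits off the torsion-free group $\MF^n_G[\frac16]$, so it is zero too.
\end{proof}

\end{document}
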